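\documentclass[12pt,journal]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\F}{\mathbb F}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{Short proofs of supersaturation for oddtown and eventown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a family $\A$ of subsets of an $n$ element set, $op(\A)$ counts the pairs of members whose intersection has odd size. Wei, Zhao, Zhang and Ge proved that $2^{\lfloor n/2\rfloor}+s$ even-sized subsets give $op(\A)\ge s\cdot 2^{\lfloor n/2\rfloor-1}$ when $n$ is large and $s\le 2^{\lfloor n/8\rfloor}/n$. We prove this in two paragraphs, using only a degree count and a basis, for every $n$ and every $s\le 2^{\lfloor n/2\rfloor}/(16n)$. A second, independent argument removes the restriction on $s$. This proves a conjecture of O'Neill, previously known for $s\le 2^{\lfloor n/2\rfloor}/26$, and gives the exact minimum of $op(\A)$ for every number of even-sized subsets. We also give a short proof of the sharp bound $op(\A)\ge s+2$ for $n+s$ odd-sized subsets.
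\end{abstract}

\section{Introduction}

Many problems in extremal set theory ask how large a family of subsets of $[n]:=\{1,\ldots,n\}$ can be when its pairwise intersections are restricted. Two classical examples restrict only parity. Call a family \emph{odd-sized} (resp.\ \emph{even-sized}) if all its members have odd (resp.\ even) size, and call it an \emph{oddtown} (resp.\ \emph{eventown}) \emph{family} if, in addition, any two distinct members share an even number of elements. Berlekamp~\cite{Ber} and Graver~\cite{Gra} showed that the largest oddtown family has $n$ members and the largest eventown family has $2^{\lfloor n/2\rfloor}$ members.

The supersaturation problem, posed by O'Neill~\cite{ONe}, asks how often the parity rule must fail in a larger family. The \emph{odd pair number} $op(\A)$ is the number of unordered pairs of distinct $A,B\in\A$ with $|A\cap B|$ odd. For oddtown, O'Neill showed that $n+1$ odd-sized sets contain three such pairs. Wei, Zhao, Zhang and Ge extended this as follows.

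\begin{theorem}[\cite{WZZG}]\label{thm:odd}
Let $n,s\ge1$. Every odd-sized family $\A\subset 2^{[n]}$ with $|\A|\ge n+s$ has $op(\A)\ge s+2$. The bound is attained when $s\le n-4$.
\end{theorem}

Their induction starts from O'Neill's result, which is proved by a case analysis of linear dependencies. We give a direct proof for all $s$ at once.

Our main subject is the harder eventown case. Throughout the paper we write
\[
M:=2^{\lfloor n/2\rfloor}.
\]
O'Neill made the following conjecture, and proved its bound for $s=1,2$.

\begin{conjecture}[\cite{ONe}]\label{conj}
If $1\le s\le M-2^{\lfloor n/4\rfloor}$, then every even-sized family $\A\subset2^{[n]}$ with $|\A|\ge M+s$ has $op(\A)\ge sM/2$.
\end{conjecture}

Half of this bound was obtained by Antipov and Cherkashin~\cite{AC} for even $n$, and in~\cite{WZZG} for all $n$. Niu, Hang and Cao~\cite{NHC} constructed families with exactly $sM/2$ odd pairs for all $s\le M-2$. The main eventown theorem of~\cite{WZZG} gives the exact bound in an exponentially long range.

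\begin{theorem}[\cite{WZZG}]\label{thm:old}
Conjecture~\ref{conj} holds when $n$ is sufficiently large and $s\le 2^{\lfloor n/8\rfloor}/n$.
\end{theorem}

The proof in~\cite{WZZG} separates three ranges for the size of a maximum eventown subfamily, and treats the middle one by about $n/2$ rounds of deletion, each using Tur\'an's theorem. Recently Han, Zhang and Zhao~\cite{HZZ} reached $s\le M/26$, which to our knowledge is the widest range so far. They decompose the family into maximum eventown layers and estimate the edges leaving each layer by a switching argument on cosets, Parseval's identity and the Cauchy--Schwarz inequality.

Our first result is a proof of Theorem~\ref{thm:old} that needs none of these tools.

\begin{theorem}\label{thm:short}
Let $n\ge1$ and $1\le s\le M/(16n)$. Every even-sized family $\A\subset2^{[n]}$ with $|\A|\ge M+s$ has $op(\A)\ge sM/2$.
\end{theorem}

This contains Theorem~\ref{thm:old}, because $2^{\lfloor n/8\rfloor}\le M/16$ for $n\ge10$. The idea is to discard the sets that lie in many odd pairs, choose a basis among the others, and discard every set that forms an odd pair with a basis element. By linearity no odd pair survives. This step is a symmetric form of an argument of Gavinsky and Lovett~\cite{GL}, who showed that a sparse matrix of low rank has a large zero submatrix (see also~\cite{ST}). The surviving family is so large that a count due to O'Neill~\cite{ONe}, also used in~\cite{WZZG,HZZ}, finishes the proof.

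The range in Theorem~\ref{thm:short} is smaller than that of~\cite{HZZ} by a factor of order $n$. A different short argument covers every $s$, and so proves Conjecture~\ref{conj}.

\begin{theorem}\label{thm:full}
Let $n,s\ge1$. Every even-sized family $\A\subset2^{[n]}$ with $|\A|\ge M+s$ has $op(\A)\ge sM/2$.
\end{theorem}

The same argument determines the minimum for families of any size.

\begin{theorem}\label{thm:exact}
Let $n\ge3$, and put $\rho=1$ for odd $n$ and $\rho=2$ for even $n$. Given $\rho\le N\le 2^{n-1}$, write $N-\rho=c(M-\rho)+r$ with integers $c\ge0$ and $0\le r<M-\rho$. The minimum of $op(\A)$ over even-sized families $\A\subset2^{[n]}$ of size $N$ is
\[
\frac M2\left(\binom c2(M-\rho)+cr\right).
\]
\end{theorem}

Section~\ref{sec:pre} fixes notation and recalls some standard facts. Theorem~\ref{thm:odd} is proved in Section~\ref{sec:odd}, and Theorems~\ref{thm:short}--\ref{thm:exact} in Section~\ref{sec:even}. Section~\ref{sec:conc} closes with some questions. The whole proof of Theorem~\ref{thm:short}, and hence of Theorem~\ref{thm:old}, consists of Lemma~\ref{lem:half} and Section~\ref{sec:short}.

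\section{Preliminary}\label{sec:pre}

We identify a subset of $[n]$ with its characteristic vector in $\F_2^n$, so that the standard inner product $(x,y)$ is the parity of the intersection. A vector $x$ is \emph{even} if $(x,x)=0$ and \emph{odd} otherwise. The even vectors form a subspace $V$. Two distinct vectors are \emph{neighbours} if $(x,y)=1$. The \emph{odd pair graph} of $\A$ joins the neighbours in $\A$, and it has $op(\A)$ edges. A subspace $W$ is \emph{self-orthogonal} if $W\subset W^\perp$. The span of an eventown family is self-orthogonal by bilinearity.

\begin{lemma}\label{lem:half}
A self-orthogonal subspace $W\subset\F_2^n$ has at most $M$ elements. If $|W|=M$, then every even vector $x\notin W$ has exactly $M/2$ neighbours in $W$.
\end{lemma}
\begin{proof}
The first claim follows from $\dim W\le\dim W^\perp=n-\dim W$. For the second, $x\notin W^\perp$, since otherwise $W$ and $x$ would span a self-orthogonal subspace of size $2M$. So $y\mapsto(x,y)$ is a nonzero linear form on $W$, and equals $1$ on half of $W$.
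\end{proof}

\subsection{Fourier analysis}

This subsection is needed only for Theorems~\ref{thm:full} and~\ref{thm:exact}. For real functions on $\F_2^m$ we use the unnormalized inner product $\langle f,g\rangle=\sum_x f(x)g(x)$, the corresponding norms $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$, and the Walsh--Hadamard transform
\[
(Ff)(y)=\sum_{x\in\F_2^m}(-1)^{(x,y)}f(x).
\]
Orthogonality of characters and the triangle inequality give
\begin{equation}\label{eq:basic}
F^2f=2^mf,\qquad \|Ff\|_2^2=2^m\|f\|_2^2,\qquad \|Ff\|_\infty\le\|f\|_1 .
\end{equation}
For $m\ge1$ and $i\in\{0,1\}$, let $f_i$ be the function on $\F_2^{m-1}$ obtained by setting the last coordinate equal to $i$. Writing $F$ also for the transform on $\F_2^{m-1}$, we have
\begin{equation}\label{eq:halves}
(Ff)_i=F\big(f_0+(-1)^if_1\big).
\end{equation}

\section{Supersaturation problem of oddtown}\label{sec:odd}

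\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $\I$ be a maximal oddtown subfamily of $\A$. Its vectors are orthonormal, so $|\I|\le n$ and $\F_2^n=\spn(\I)\oplus\I^\perp$. Each $x\in\A\setminus\I$ has $d(x)\ge1$ neighbours in $\I$. If $|\I|\le n-2$, this already gives $op(\A)\ge s+2$.

Suppose $|\I|\ge n-1$. Then $\dim\I^\perp\le1$, so an even vector in $\I^\perp$ is orthogonal to all of $\F_2^n$ and must be zero. If $x\in\A\setminus\I$ had a unique neighbour $y\in\I$, then $x+y$ would be a nonzero even vector in $\I^\perp$. Hence $d(x)\ge2$. For $|\I|=n-1$ we get $op(\A)\ge2(s+1)\ge s+2$. For $|\I|=n$, the odd vector $x$ is the sum of its $d(x)$ neighbours in $\I$, so $d(x)$ is odd and $op(\A)\ge3s\ge s+2$.

For tightness we recall an example from~\cite{WZZG}. If $s\le n-4$, take $\{i\}$ for $3\le i\le n$ and $\{1,2,i\}$ for $3\le i\le s+4$. Among these $n+s$ sets, the only odd pairs are the $s+2$ pairs $\{i\},\{1,2,i\}$.
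\end{proof}

\section{Supersaturation problem of eventown}\label{sec:even}

\subsection{Proof of Theorem~\ref{thm:short}}\label{sec:short}

We may assume $|\A|=M+s$. Suppose that $op(\A)<sM/2$, so the degrees in the odd pair graph sum to less than $sM$. Let $\B$ consist of the members of degree at most $M/(4n)$. Then $|\A\setminus\B|\le4ns\le M/4$. Choose a basis of $\spn(\B)$ from $\B$. It has at most $n$ vectors, which together have at most $M/4$ neighbours in $\A$. Remove these neighbours from $\B$ and call the remaining family $\I$. Each member of $\I$ is orthogonal to every basis vector (including itself if it is one, since it is even), and hence to all of $\B\supset\I$. Thus $\I$ is an eventown family, and
\[
|\I|\ge (M+s)-\frac M4-\frac M4=\frac M2+s .
\]

The self-orthogonal subspace $W=\spn(\I)$ has more than $M/2$ elements, so $|W|=M$ by Lemma~\ref{lem:half}. Put $t=|W\setminus\A|$, and note that $t\le M-|\I|\le M/2-s$. There are $s+t$ members of $\A$ outside $W$. By Lemma~\ref{lem:half}, each has at least $M/2-t$ neighbours in $\A\cap W$. Therefore
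\[
op(\A)\ge(s+t)\Big(\frac M2-t\Big)=\frac{sM}2+t\Big(\frac M2-s-t\Big)\ge\frac{sM}2,
\]
a contradiction.\hfill$\square$

\subsection{A rounding lemma}

We now turn to arbitrary $s$. The half bound of~\cite{AC,WZZG} amounts to saying that a certain squared norm is nonnegative. We recover the missing half by using that the vector in question lies in a lattice.

Let $P,Q$ be positive integers with $PQ=2^m$. Denote by $L(P,Q)$ the set of functions
\[
u=a-\frac{Fb}{Q},\qquad\text{where } a,b:\F_2^m\to\mathbb Z,
\]
and call $(a,b)$ a \emph{representation} of $u$. The \emph{dual} of $u$ is
\[
v=-\frac{Fu}{P}=b-\frac{Fa}{P}\in L(Q,P).
\]
By~\eqref{eq:basic}, $u=-Fv/Q$, and the \emph{energy} $E:=\|u\|_2^2/P$ also equals $\|v\|_2^2/Q$. Moreover, $(a,b)$ represents $u$ if and only if $(b,a)$ represents $v$. So everything is symmetric under exchanging $(u,a,P)$ with $(v,b,Q)$.

Expanding the square gives
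\begin{equation}\label{eq:energy}
E=\frac{\|a\|_2^2}P+\frac{\|b\|_2^2}Q-\frac{2\langle a,Fb\rangle}{PQ}.
\end{equation}
Put $\alpha=\|a\|_1/P$ and $\beta=\|b\|_1/Q$. An integer-valued $f$ has $\|f\|_2^2\ge\|f\|_1$, and $\langle a,Fb\rangle\le\|a\|_1\|b\|_1$. Hence $E\ge\alpha+\beta-2\alpha\beta$, that is,
\begin{equation}\label{eq:product}
1-2E\le(1-2\alpha)(1-2\beta).
\end{equation}
Call the representation \emph{small} if $\alpha<1/2$ and $\beta<1/2$.

\begin{lemma}\label{lem:round}
Every $u\in L(P,Q)$ of energy $E<1/2$ has a small representation.
\end{lemma}

The proof passes to the shorter half of $u$ and to the shorter half of its dual. A similar halving underlies the decoder of Micciancio and Nicolosi~\cite{MN} for Barnes--Wall lattices, although we use no result about those lattices.

\begin{proof}
We use induction on $m$ and, for fixed $m$, on the nonnegative integer $4^mE$. Let $v$ be the dual of $u$.

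\emph{Case 1: $\|u\|_\infty>1/2$ or $\|v\|_\infty>1/2$.} By symmetry assume $|u(x)|>1/2$ for some $x$. Let $\delta$ be the function equal to the sign of $u(x)$ at $x$ and to $0$ elsewhere. Then $u-\delta\in L(P,Q)$ has smaller energy, so it has a small representation $(a,b)$. Now $(a+\delta,b)$ represents $u$ and has $\beta<1/2$. Since $E<1/2$, inequality~\eqref{eq:product} forces $\alpha<1/2$ for this representation as well.

\emph{Case 2: $\|u\|_\infty\le1/2$ and $\|v\|_\infty\le1/2$.} We show that $u=0$, which has the small representation $(0,0)$. If $Q=1$ or $P=1$, then $u$ or $v$ is integer-valued and thus zero. This includes the base case $m=0$.

Let $P,Q\ge2$. By~\eqref{eq:halves}, both $u_0$ and $u_1$ lie in $L(P/2,Q)$. Their energies there have average $E$, so by induction some $u_i$ has a small representation $(a',b')$. Then $\|Fb'/Q\|_\infty<1/2$ by~\eqref{eq:basic}. Hence the integer-valued function $a'=u_i+Fb'/Q$ has $\|a'\|_\infty<1$ and vanishes, which gives $u_i=-Fb'/Q$. On the other hand, applying~\eqref{eq:halves} to $u=-Fv/Q$ gives $u_i=-F(v_0+(-1)^iv_1)/Q$. As $F$ is injective, we conclude that
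\[
\|u_i\|_\infty<1/2\quad\text{and}\quad v_0+(-1)^iv_1=b'\text{ is integer-valued.}
\]
By symmetry, there is also $j\in\{0,1\}$ such that
\[
\|v_j\|_\infty<1/2\quad\text{and}\quad u_0+(-1)^ju_1\text{ is integer-valued.}
\]
Each of these two integer-valued functions is a sum of one term bounded by $1/2$ and one term strictly bounded by $1/2$ in absolute value. So both vanish. The first gives $u_i=0$, and the second then gives $u_{1-i}=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:full}}

Allowing integer weights costs nothing, and will also give Theorem~\ref{thm:exact}. For $w:V\to\mathbb Z$, let $op(w)$ be the sum of $w(z)w(z')$ over all unordered pairs of neighbours $z,z'\in V$.

\begin{lemma}\label{lem:weight}
Let $w:V\to\mathbb Z$ have total weight $T=\sum_z w(z)$. For every integer $c$,
\[
\sum_z w(z)^2+\frac{4\,op(w)}M\ge(2c+1)T-c(c+1)M .
\]
\end{lemma}
\begin{proof}
Let $k=\lfloor n/2\rfloor$ and regard $V$ as a set of even vectors in $\F_2^{2k+1}$, appending a zero coordinate if $n$ is even. Define maps $V\to\F_2^{2k}$ by
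\[
\varphi(z)=(z_1,\ldots,z_{2k}),\qquad \psi(z)=(z_1+z_{2k+1},\ldots,z_{2k}+z_{2k+1}).
\]
The coordinates of $\varphi(z)$ sum to $z_{2k+1}$, and so do those of $\psi(z)$. It follows that both maps are injective and that $(\varphi(z),\psi(z'))=(z,z')$. Set $a(\varphi(z))=b(\psi(z))=w(z)$, and let $a,b$ be zero elsewhere on $\F_2^{2k}$. Then
\[
\langle a,Fb\rangle=\sum_{z,z'\in V}(-1)^{(z,z')}w(z)w(z')=T^2-4\,op(w).
\]
Put $\lambda=T/M$. By~\eqref{eq:energy}, the energy $E$ of $u=a-Fb/M\in L(M,M)$ satisfies
\begin{equation}\label{eq:op}
\frac E2=\frac1M\sum_z w(z)^2+\frac{4\,op(w)}{M^2}-\lambda^2 .
\end{equation}

Let $\sigma\in[0,1)$ be the fractional part of $\lambda$. We claim that $E\ge2\sigma(1-\sigma)$. This is clear if $E\ge1/2$. Otherwise Lemma~\ref{lem:round} gives a small representation $(a',b')$ of $u$, with parameters $\alpha,\beta<1/2$. Evaluating $u$ at the origin, we find
\[
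a(0)-\lambda=a'(0)-\frac1M\sum_y b'(y).
\]
So $\frac1M\sum_yb'(y)$ has fractional part $\sigma$, and therefore $\beta\ge\min\{\sigma,1-\sigma\}$. Evaluating the dual of $u$ at the origin gives the same bound for $\alpha$. Thus $1-2\alpha$ and $1-2\beta$ are positive and at most $|1-2\sigma|$. By~\eqref{eq:product}, $1-2E\le(1-2\sigma)^2$, which is the claim.

Finally, $\sigma(1-\sigma)\ge(\lambda-c)(c+1-\lambda)$: the two sides agree if $c=\lfloor\lambda\rfloor$, and the right side is nonpositive for any other integer $c$. Hence $E/2+\lambda^2\ge(2c+1)\lambda-c(c+1)$. Substituting~\eqref{eq:op} and multiplying by $M$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Apply Lemma~\ref{lem:weight} with $c=1$ to the indicator function of $\A$. It gives $|\A|+4\,op(\A)/M\ge3|\A|-2M$, that is, $op(\A)\ge(|\A|-M)M/2\ge sM/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

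Let $R=V\cap V^\perp$. This is $\{\emptyset\}$ for odd $n$ and $\{\emptyset,[n]\}$ for even $n$, so $|R|=\rho$. For the lower bound, let $w$ equal $c$ on $R$, $1$ on $\A\setminus R$, and $0$ elsewhere. Members of $R$ have no neighbours in $V$, so $op(w)=op(\A)$. With $N'=|\A\setminus R|\ge c(M-\rho)+r$, we have $T=N'+\rho c$ and $\sum_zw(z)^2=N'+\rho c^2$. Lemma~\ref{lem:weight} gives
\[
\frac{4\,op(\A)}M\ge2cN'-c(c+1)(M-\rho)\ge c(c-1)(M-\rho)+2cr,
\]
as required.

For the construction we use the classical symplectic spread. The cases $N\le 2M-2$ are already covered by~\cite{NHC}, and O'Neill~\cite{ONe} suggested combining three extremal eventown families for larger $N$. Put $q=M/\rho$. The space $V/R$ has $q^2$ elements and carries a nondegenerate alternating form. Any two such forms in the same dimension are equivalent, so we may identify $V/R$ with $\F_q^2$ under the form $\operatorname{Tr}_{\F_q/\F_2}(x_1y_2+x_2y_1)$. The $q+1$ one-dimensional $\F_q$-subspaces lift to self-orthogonal subspaces $W_1,\ldots,W_{q+1}$ of size $M$, and the sets $W_i\setminus R$ partition $V\setminus R$.

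Let $\A$ consist of $R\cup W_1\cup\cdots\cup W_c$ and $r$ vectors of $W_{c+1}\setminus R$. This is possible because $N\le|V|$ implies $c\le q+1$, with $r=0$ in case of equality. Then $|\A|=N$. By Lemma~\ref{lem:half}, each vector of $W_j\setminus R$ has exactly $M/2$ neighbours in $W_i\setminus R$ whenever $i\ne j$, and it has none in $W_j$. Hence $op(\A)=\frac M2\big(\binom c2(M-\rho)+cr\big)$.\hfill$\square$

\section{Conclusion}\label{sec:conc}

The eventown supersaturation theorem of~\cite{WZZG} follows from deleting the members of high degree and the neighbours of a basis. A separate rounding argument proves O'Neill's eventown conjecture and gives the exact minimum odd pair number for every size. We leave the following questions.
\begin{itemize}
\item Which families attain the minimum in Theorem~\ref{thm:exact}?
\item What is the exact minimum for $n+s$ odd-sized sets when $s>n-4$? This question was raised in~\cite{WZZG}.
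\item Lemma~\ref{lem:round} depends on splitting a function into two halves. Does it have an analogue over $\F_p$ that gives sharp supersaturation bounds for eventown modulo an odd prime $p$?
\end{itemize}

\begin{thebibliography}{10}

\bibitem{Ber}
E.~R. Berlekamp, ``On subsets with intersections of even cardinality,'' \emph{Canad. Math. Bull.}, vol.~12, pp. 471--474, 1969.

\bibitem{Gra}
J.~E. Graver, ``Boolean designs and self-dual matroids,'' \emph{Linear Algebra Appl.}, vol.~10, pp. 111--128, 1975.

\bibitem{ONe}
J.~O'Neill, ``A short note on supersaturation for oddtown and eventown,'' \emph{Discrete Appl. Math.}, vol.~334, pp. 63--67, 2023.

\bibitem{WZZG}
X.~Wei, Y.~Zhao, X.~Zhang, and G.~Ge, ``On supersaturation for oddtown and eventown,'' arXiv:2302.05586, 2023.

\bibitem{AC}
M.~Antipov and D.~Cherkashin, ``Lov\'asz theta approach to eventown problem,'' \emph{Linear Algebra Appl.}, vol.~655, pp. 302--313, 2022.

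\bibitem{NHC}
X.~Niu, Y.~Hang, and H.~Cao, ``Constructions for supersaturation of eventown problems,'' arXiv:2607.20812, 2026.

\bibitem{HZZ}
Z.~Han, X.~Zhang, and Y.~Zhao, ``Supersaturation for eventown via generator switching,'' arXiv:2608.16321, 2026.

\bibitem{GL}
D.~Gavinsky and S.~Lovett, ``En route to the log-rank conjecture: New reductions and equivalent formulations,'' in \emph{Proc. ICALP}, 2014.

\bibitem{ST}
B.~Sudakov and I.~Tomon, ``Matrix discrepancy and the log-rank conjecture,'' arXiv:2311.18524, 2023.

\bibitem{MN}
D.~Micciancio and A.~Nicolosi, ``Efficient bounded distance decoders for Barnes--Wall lattices,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2008.

\end{thebibliography}

\end{document}
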